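\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{A short proof of the global dynamics of a single vortex ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Jeong and Zhao proved that an axisymmetric Euler flow without swirl which has the invariants of a thin vortex ring stays concentrated and travels at the Kelvin--Hicks speed for all time. We give a short proof of their theorem. Concentration comes from integrating one pointwise bound for the stream function, and the position of the ring is read from the phase of a Fourier mode of the impulse density.

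The argument needs no asymptotic expansion of the Biot--Savart kernel, and it gives the speed law without their assumption of a finite axial moment. We also recover their criterion for linear-in-time filamentation.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Helmholtz and Kelvin, a thin vortex ring of radius $r_0$, circulation $\mu$ and thickness $\e$ has been expected to keep its coherence and to move along its axis with speed $V+O(1)$, where
\begin{equation}\label{eq:V}
V:=\frac{\mu}{4\pi r_0}|\log\e|;
\end{equation}
see \cite[Arts.~162--163]{Lamb}. This is the Kelvin--Hicks formula. For general concentrated data it was long known only on time intervals of length $O(|\log\e|^{-1})$ \cite{BCM}. Guo, Jeong and Zhao \cite{GJZ} recently established it for all time.

We reprove their theorem in two steps.
\begin{enumerate}
\item \textbf{Concentration.} The stream function has an explicit upper bound, and the energy assumption says that this bound is almost attained.
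\item \textbf{Propagation.} The Fourier mode of the impulse density with wave number $k\in(0,1]$ rotates with frequency $kV$, up to an error $O(k)$.
\end{enumerate}

\subsection{Axisymmetric Euler equation}

Let $\HH=\{x=(r,z):r>0,\ z\in\R\}$. For an axisymmetric flow without swirl, the vorticity is $w\,\mathbf e_\theta$ and the Euler equations become
\begin{equation}\label{eq:euler}
\partial_tw+\nabla\cdot(uw)=0,\qquad
u=\frac1r(-\partial_z\psi,\partial_r\psi),\qquad
\psi(x)=\int_\HH G(x,x')w(x')\,dx',
\end{equation}
with $\nabla=(\partial_r,\partial_z)$ and $dx=dr\,dz$. The derivatives of $\psi$ are taken under the integral sign. The kernel is (see \cite[Section 2]{FS})
\begin{equation}\label{eq:G}
G(x,x')=\frac{\sqrt{rr'}}{2\pi}F\Big(\frac{|x-x'|^2}{rr'}\Big),\qquad
F(s)=\int_0^\pi\frac{\cos a\,da}{(s+2-2\cos a)^{1/2}}.
\end{equation}
Up to constant factors, the circulation, impulse and energy are
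\[
M_0(w)=\int_\HH w\,dx,\qquad M_2(w)=\int_\HH r^2w\,dx,\qquad E(w)=\int_\HH\psi w\,dx.
\]

\subsection{Main results}

Conclusions (a) and (b) below are \cite[Theorem 1.1]{GJZ}. Conclusion (b$'$) is a stronger form of (b), and it is the one our proof produces.

\begin{theorem}\label{thm:main}
For all $r_0,\mu,c_1,c_2,c_3,c_4>0$ there are $\e_0,C_0>0$ with the following property. Let $0<\e\le\e_0$, and let $w$ be the solution of \eqref{eq:euler} with datum $w_0\in L^\infty(\HH)$, where
\begin{itemize}
\item[\textup{(i)}] $0\le w_0/r\le c_1\e^{-2}$,
\item[\textup{(ii)}] $|M_0(w_0)-\mu|\le c_2|\log\e|^{-1}$,
\item[\textup{(iii)}] $|M_2(w_0)-r_0^2\mu|\le c_3|\log\e|^{-1}$,
\item[\textup{(iv)}] $\big|E(w_0)-\frac{r_0\mu^2}{2\pi}|\log\e|\big|\le c_4$.
\end{itemize}
Then there are points $x^*(t)=(r^*(t),z^*(t))\in\HH$ such that, for all $t,t'\in\R$,
\begin{gather}
|r^*(t)-r_0|\le\frac{C_0}{|\log\e|},\qquad
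\int_{|x-x^*(t)|\ge\e^{1/2}}(1+r^2)w(x,t)\,dx\le\frac{C_0}{|\log\e|},\tag{a}\\
|z^*(t)-z^*(t')-V(t-t')|\le C_0\Big(|t-t'|+\frac1{|\log\e|}\Big).\tag{b$'$}
\end{gather}
If in addition
\begin{itemize}
\item[\textup{(v)}] $A_0:=\int_\HH\sqrt{1+z^2}\,r^2w_0\,dx<\infty$,
\end{itemize}
then, for all $t\in\R$,
\begin{equation}
|z^*(t)-Vt|\le C_0(1+A_0+|t|).\tag{b}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:wp}
Two comments on the statement are in order.
\begin{itemize}
\item (\emph{The solution}) As in \cite{GJZ}, we take the standard Cauchy theory as given; see \cite{UY,Danchin}, and \cite[Lemma 3.4]{Choi} for the conservation laws. Suppose that $w_0\ge0$, that $w_0$ and $w_0/r$ are bounded, and that $(1+r^2)w_0\in L^1(\HH)$. Then \eqref{eq:euler} has a unique global solution with $w,w/r\in L^\infty_{\rm loc}(\R;L^1\cap L^\infty(\R^3))$. Its flow $X(\cdot,t):\HH\to\HH$ preserves the measure $r\,dx$ and transports $w/r$, and $M_0,M_2,E$ are conserved. Hence (i)--(iv) hold at every time, and $w(x,t)\,dx$ is the image of $w_0\,dx$ under $X(\cdot,t)$. The proof of Theorem~\ref{thm:main} uses no other outside result.
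\item (\emph{The axial moment}) Assumption (v) plays no part in the dynamics. It serves only to bound the starting point $z^*(0)$.
\end{itemize}
\end{remark}

Our second result is an application. Write $\operatorname{diam}_zS$ for the diameter of the projection of $S\subset\HH$ onto the $z$-axis.

\begin{theorem}\label{thm:fil}
There are $\e_0,C_*>0$, depending only on $r_0,\mu,c_1,\dots,c_4$, for which the following is true. Assume \textup{(i)--(iv)} with $0<\e\le\e_0$, and let $U\subset\HH$ be a measurable set with
\[
\int_Uw_0\,dx\ge\frac\mu2,\qquad\int_Ur\,dx\ge\frac{C_*}{|\log\e|^2}.
\]
Then $\operatorname{diam}_zX(U,t)\ge\frac12Vt-C'$ for all $t\ge0$, where $C'$ does not depend on $t$.
\end{theorem}

Since $\int_Ur\,dx\ge c_5|U\cap\{r\ge c_5\}|$ for any $c_5>0$, this contains \cite[Theorem 1.3]{GJZ}, again without (v). We do not revisit the results of \cite{GJZ} on the growth of derivatives.

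\subsection{Ideas of the proof}

\noindent\textbf{One inequality for the stream function.}
We bound $\psi$ from above by a quadratic function of $r$, keeping a negative term $-h$ that measures the vorticity at distance at least $\e^{1/2}$; see \eqref{eq:key}. When the bound is integrated against $w$, the leading terms cancel by (ii)--(iv). So $h$ is small on average, and any point where $h$ is small serves as the center. When $h$ is discarded, the same bound shows that the tail carries only $O(1)$ of the energy, which is what the second step needs.

\smallskip
\noindent\textbf{The phase of a Fourier mode.}
Set
\begin{equation}\label{eq:P}
P_k(t):=\int_\HH e^{ikz}r^2w(x,t)\,dx,\qquad0<k\le1.
\end{equation}
By concentration, $P_k(t)$ is close to $M_2e^{ikz^*(t)}$. We show that
\begin{equation}\label{eq:ode}
\dot P_k=ikVP_k+O(k).
\end{equation}
There is no need to split the velocity into its components. We differentiate the product \eqref{eq:G} along a single vector field. The factor $\sqrt{rr'}$ gives back $G$, hence the energy, and the factor $F$ gives an error that is controlled by $|sF'(s)|\le\frac12$.

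One mode determines $z^*$ only modulo $2\pi/k$. But the error in \eqref{eq:ode} is proportional to $k$, so we may choose the wavelength to be longer than the displacement we are estimating. No continuity of $t\mapsto z^*(t)$ is needed.

\subsection{Literature on vortex rings}

\subsubsection{Steady rings}
Thin rings moving at the Kelvin--Hicks speed were constructed by Fraenkel \cite{Fraenkel}. Abe and Woo \cite{AW} recently derived the formula, with its constant term, for maximizers of an energy--Casimir problem. The use of the impulse-weighted centroid $\int zr^2w\,dx/M_2$ to compute the speed from the energy is classical \cite{Lamb,Saffman}. Formally, this centroid is $-i\,\partial_kP_k/M_2$ at $k=0$.

\subsubsection{A single ring with general data}
The principle that nearly maximal energy forces concentration appears in Turkington \cite{Turkington} for planar flows, and in Benedetto, Caglioti and Marchioro \cite{BCM} for rings. See \cite[Proposition 2.5]{GJZ} for a quantitative version, attributed there also to Jerrard. Jerrard and Seis \cite{JS} use the excess of energy to control the motion of filaments without symmetry. The all-time result of \cite{GJZ} is based on the barrier $\int\sqrt{1+(z-Vt)^2}\,r^2w\,dx$, whose derivative is shown to be bounded.

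\subsubsection{Contribution of the present work}
Three ideas below are taken from \cite{GJZ}: the majorization of $\sqrt{rr'}$ by a quadratic in $r$ and $r'$, the weight $r^2$ in the test function, and the symmetrization that this weight permits. The plan for Theorem~\ref{thm:fil}, which is to compare the core with the centroid of a slow portion of fluid, is also theirs. Locating a measure through its Fourier transform near $k=0$ is a standard device in probability, familiar from L\'evy's continuity theorem.

What we add is the inequality \eqref{eq:key}, the identity \eqref{eq:YG}, and the use of $P_k$ in place of the barrier. They remove most of the estimates in \cite[Section 2]{GJZ}:
\begin{itemize}
\item Inequality \eqref{eq:key} replaces the two auxiliary energies, the Feng--\v Sver\'ak type inequality and the bilinear logarithmic estimate (Lemmas 2.6--2.8 there). The normalization by scaling and the variance argument for $r^*$ are not needed either.
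\item Identity \eqref{eq:YG} replaces the asymptotic expansions of three kernels and the term-by-term analysis of the barrier (Lemmas 2.1 and 2.9 there).
\item Since $e^{ikz}$ is bounded, no moment in $z$ has to be assumed or propagated.
\end{itemize}

\subsection{Notation}
Integrals are over $\HH$ or $\HH\times\HH$ unless indicated. We write $\log_+=\max(\log,0)$ and
\[
\ell=|\log\e|,\qquad d=|x-x'|,\qquad\rho=\sqrt{rr'},\qquad s=d^2/\rho^2,\qquad w'=w(x').
\]
The constants $C$, and those implied by $O(\cdot)$, depend only on $r_0,\mu,c_1,\dots,c_4$. We take $\e_0$ so small that $\ell\ge1$, $M_0\ge\mu/2$ and $M_2\ge r_0^2\mu/2$. We often use that $\int r^pw\,dx\le M_0+M_2\le C$ for $0\le p\le2$.

\subsection{Organization of the paper}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:con} and Theorem~\ref{thm:fil} in Section~\ref{sec:fil}. Each uses one calculus lemma, verified in the appendix. Section~\ref{sec:open} records two questions.

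\section{Concentration}\label{sec:con}

\subsection{Preliminaries}

All that we need to know about $F$ is the following.

\begin{lemma}\label{lem:F}
For every $s>0$, we have $0\le F(s)\le\log(1+4/\sqrt s)$ and $|sF'(s)|\le\frac12$.
\end{lemma}

\subsection{Concentration and confinement in $r$}

The next statement concerns a single function. Applied to $w(\cdot,t)$ for each $t$, it defines $x^*(t)$ and proves (a).

\begin{proposition}\label{prop:con}
Let $w$ satisfy \textup{(i)--(iv)}. Then $0\le\psi\le C\ell(1+r^2)$ on $\HH$. Moreover, there is a point $x^*=(r^*,z^*)\in\HH$ which satisfies \textup{(a)} and
\begin{equation}\label{eq:con}
\int\min\{1,|x-x^*|\}\,(1+r^2)w\,dx\le\frac C\ell.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
m(x,x'):=\frac{2r_0^2+r^2+r'^2}{4r_0}\ge\frac{r+r'}2\ge\rho,\qquad
h(x):=\int_{d\ge\e^{1/2}}m(x,x')\,w'\,dx'.
\]
By Lemma~\ref{lem:F} and the inequality $1+4\rho/d\le e^{4\rho}\max\{1,1/d\}$,
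\[
F(s)\le4\rho+\log_+\frac1d\le4\rho+\log_+\frac\e d+\ell\Big(1-\frac12\mathbf 1_{\{d\ge\e^{1/2}\}}\Big).
\]
Multiplying by $\rho$, and using $\rho\le m$ in the last term, we get
\[
2\pi G+\frac\ell2\,m\,\mathbf 1_{\{d\ge\e^{1/2}\}}\le\ell m+4rr'+\rho\log_+\frac\e d.
\]
We integrate this against $w'\,dx'$. The first term on the right is evaluated by (ii) and (iii), and the second contributes at most $Cr$. The third contributes at most $\frac\pi2c_1(1+r)^2$, because (i) gives $\rho w'\le c_1\e^{-2}(1+r)^2$ for $d\le\e$, and $\int_{\R^2}\log_+(\e/|y|)\,dy=\frac\pi2\e^2$. The result is
\begin{equation}\label{eq:key}
2\pi\psi(x)+\frac\ell2h(x)\le\frac{\mu\ell}{4r_0}(3r_0^2+r^2)+C(1+r^2).
\end{equation}
Since $G\ge0$ and $h\ge0$, the bounds on $\psi$ follow.

Now integrate \eqref{eq:key} against $w\,dx$. By (ii) and (iii) the right side becomes $r_0\mu^2\ell+O(1)$, and by (iv) so does the term $2\pi\psi$. Therefore $\int(\ell h+r^2)w\,dx\le C$. As $M_0\ge\mu/2$, some point $x^*\in\HH$ satisfies
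\[
\ell h(x^*)+(r^*)^2\le C.
\]
Because $1+r^2\le Cm(x^*,x)$, this gives the second inequality in (a). Then \eqref{eq:con} follows from $\e^{1/2}\le C/\ell$.

Finally, $r^*\le C$ implies $|r^2-(r^*)^2|\le C\min\{1,|x-x^*|\}(1+r^2)$. So \eqref{eq:con} yields $|M_2-(r^*)^2M_0|\le C/\ell$. By (ii) and (iii), we conclude that $r_0|r^*-r_0|\le|(r^*)^2-r_0^2|\le C/\ell$.
\end{proof}

\subsection{Control of $z^*(t)$}

We now differentiate the Fourier mode \eqref{eq:P}.

\begin{lemma}\label{lem:mode}
For $0<k\le1$, the function $P_k$ is locally Lipschitz, and for almost every $t$,
\[
\dot P_k=\frac{ik}2\int e^{ikz}\psi w\,dx+O(k).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, we have $u\cdot\nabla(r^2e^{ikz})=Y\cdot\nabla\psi$, where $Y(x):=e^{ikz}(ikr,-2)$. Since
\[
Y\cdot\nabla_x\log\rho=\frac{ik}2e^{ikz},\qquad
Y\cdot\nabla_x\log s=\frac{2Y(x)\cdot(x-x')}{d^2}-ike^{ikz},
\]
the product rule applied to $G=\rho F(s)/2\pi$ gives
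\begin{equation}\label{eq:YG}
Y\cdot\nabla_xG=\frac{ik}2e^{ikz}G+J\Big(\frac{2Y(x)\cdot(x-x')}{d^2}-ike^{ikz}\Big),\qquad J:=\frac\rho{2\pi}sF'(s).
\end{equation}
The kernel $J$ is symmetric in $x$ and $x'$, and $|J|\le\rho/4\pi$ by Lemma~\ref{lem:F}.

Each term in \eqref{eq:YG} is bounded by $G+C\rho(1+r)(1+1/d)$. Treating $d\ge1$ and $d<1$ separately, we find
\[
\int\rho(1+r)(1+1/d)\,w'\,dx'\le C\big(1+\|w(\cdot,t)\|_{L^\infty}\big)(1+r^2).
\]
So each term is absolutely integrable against $ww'$, locally uniformly in $t$. The chain rule along the flow and Fubini's theorem now show that $P_k$ is locally Lipschitz, with $\dot P_k=\iint(Y\cdot\nabla_xG)\,ww'\,dx\,dx'$ almost everywhere. Symmetrizing the singular term in $x$ and $x'$, we obtain
\[
\dot P_k-\frac{ik}2\int e^{ikz}\psi w\,dx
=\iint J\Big(\frac{(Y(x)-Y(x'))\cdot(x-x')}{d^2}-ike^{ikz}\Big)ww'\,dx\,dx'.
\]
Here
\[
|Y(x)-Y(x')|\le k|r-r'|+(kr+2)|e^{ikz}-e^{ikz'}|\le k(3+r)d.
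\]
Thus the double integral is at most $\frac k{4\pi}\iint\sqrt{rr'}(4+r)\,ww'\,dx\,dx'\le Ck$ in modulus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) has been proved. For $0<k\le1$ we have $|e^{ikz}-e^{ikz^*}|\le2\min\{1,|x-x^*|\}$. So at each time, \eqref{eq:con} gives
\begin{equation}\label{eq:sample}
\int e^{ikz}gw\,dx=e^{ikz^*}\int gw\,dx+O(1/\ell)\qquad\text{whenever }|g|\le C(1+r^2).
\end{equation}
By Proposition~\ref{prop:con}, we may take $g=(\psi-2Vr^2)/\ell$. Since $E-2VM_2=O(1)$ by (iii) and (iv), we get $\int e^{ikz}(\psi-2Vr^2)w\,dx=O(1)$. With Lemma~\ref{lem:mode}, this proves \eqref{eq:ode}, and therefore
\[
|e^{-ikVt}P_k(t)-e^{-ikVt'}P_k(t')|\le Ck|t-t'|.
\]
Taking $g=r^2$ in \eqref{eq:sample} gives $P_k(t)=M_2e^{ikz^*(t)}+O(1/\ell)$. Fix $t,t'$ and put $\delta:=z^*(t)-z^*(t')-V(t-t')$. We have shown that
\[
|e^{ik\delta}-1|\le C\big(k|t-t'|+1/\ell\big)\qquad\text{for every }k\in(0,1].
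\]
Choose $k=1/(1+|\delta|)$. Then $k|\delta|<1$, so the left side is at least $k|\delta|/2$, and
\[
|\delta|\le C|t-t'|+C\,\frac{1+|\delta|}\ell.
\]
For small $\e_0$ the term $C|\delta|/\ell$ is absorbed into the left side. This proves (b$'$).

Now assume (v). On the set $B=\{|x-x^*(0)|<\e^{1/2}\}$ we have $|z^*(0)|\le2\sqrt{1+z^2}$. By (a), $\int_Br^2w_0\,dx\ge M_2/2$ for small $\e_0$. Hence $|z^*(0)|\le4A_0/M_2\le CA_0$, and (b) follows from (b$'$) with $t'=0$.
\end{proof}

\section{Filamentation}\label{sec:fil}

The slow portion of fluid is supplied by a weak $L^2$ bound for the velocity, of a familiar type, which is uniform in $\e$.

\begin{lemma}\label{lem:weak}
If $T\subset\HH$ is measurable and $\nu:=\int_Tr\,dx\in(0,\infty)$, then $\int_T|u(x,t)|\,r\,dx\le C\sqrt\nu$ for all $t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fil}]
Choose a bounded measurable set $S\subset U$ with $\nu:=\int_Sr\,dx\ge\frac12C_*\ell^{-2}$. Let $Z(t):=\nu^{-1}\int_SX^z(x,t)\,r\,dx$ be the mean height of $X(S,t)$. The flow preserves $r\,dx$, so Lemma~\ref{lem:weak} gives
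\[
Z(t)\le Z(0)+C\nu^{-1/2}t\le Z(0)+\tfrac14Vt\qquad(t\ge0),
\]
provided that $C_*$ is large. Thus $X(U,t)$ contains a point of height at most $Z(0)+\frac14Vt$.

On the other hand, $X(U,t)$ carries circulation at least $\mu/2$, which exceeds $C_0/\ell$ for small $\e_0$. By (a), it contains a point within distance $\e^{1/2}$ of $x^*(t)$. By (b$'$), the height of this point is at least $z^*(0)+\frac34Vt-C_0-1$, once $\e_0$ is so small that $C_0\le V/4$. Subtracting the two heights proves the theorem.
\end{proof}

\section{Open Problems}\label{sec:open}

\noindent\textbf{Problem 1. Asymptotic speed.}
By (b$'$), every limit point of $z^*(t)/t$ as $t\to\infty$ lies within $C_0$ of $V$. Must the limit exist? See also \cite[Section 4]{GJZ}.

\medskip
\noindent\textbf{Problem 2. Very short times.}
Part (a) determines $z^*(t)$ up to $2\e^{1/2}$, whereas (b$'$) has the additive error $|\log\e|^{-1}$, which comes from the tail. Can this error be reduced to a power of $\e$?

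\appendix
\section{}

\subsection{Proof of Lemma~\ref{lem:F}}
For $p>0$ we claim that
\[
0\le\int_0^\pi\frac{\cos a\,da}{(s+2-2\cos a)^p}\le\int_0^2\frac{dy}{(s+y^2)^p}.
\]
For the lower bound, pair $a$ with $\pi-a$ and note that the denominator increases with $a$. For the upper bound, use $\cos a\le\cos(a/2)$ and substitute $y=2\sin(a/2)$. The cases $p=\frac12$ and $p=\frac32$ give
\[
0\le F(s)\le\log\frac{2+\sqrt{s+4}}{\sqrt s}\le\log\Big(1+\frac4{\sqrt s}\Big),\qquad
0\le-2F'(s)\le\int_0^\infty\frac{dy}{(s+y^2)^{3/2}}=\frac1s.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:weak}}
The Biot--Savart kernel in $\R^3$ has size at most $(4\pi|y|^2)^{-1}$. In cylindrical coordinates this gives
\[
|u(x)|\le\frac1{4\pi}\int\!\!\int_0^{2\pi}\frac{r'\,da}{d^2+2rr'(1-\cos a)}\,w'\,dx'
=\int\frac{r'w'\,dx'}{2d\sqrt{d^2+4rr'}}\le\int\frac{r'w'\,dx'}{2d(r+r')}.
\]
For fixed $x'$,
\[
\int_T\frac{rr'\,dx}{2d(r+r')}\le\int_{d<\sqrt\nu}\frac{r'}{2d}\,dx+\int_T\frac r{2\sqrt\nu}\,dx\le\Big(\pi r'+\frac12\Big)\sqrt\nu.
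\]
Integrating against $w'\,dx'$ completes the proof. \qed

\end{document}
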